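# Tight bounds on half graph orders in powers of planar and minor-free graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A half graph in the $d$-th power of a graph is a linear order expressed by the relation "distance at most $d$", and a semi-ladder is a relaxation of it. Sokołowski showed that for planar graphs the largest order of these objects lies between $2^{\Omega(d)}$ and $d^{O(d)}$, and asked to close the gap. We prove that the answer is $2^{\Theta(d)}$, on the plane and on every fixed surface.

We also determine the answer, up to a constant factor in the exponent, for graphs of bounded treewidth and for graphs excluding a clique or a biclique as a minor. It is $2^{\Theta(d^k)}$ for treewidth $2k+1\ge3$, and $d^{\Theta(d^k)}$ for treewidth $2k+2$. The proofs allow edge weights, so they give equally tight bounds on the $\varepsilon$-scatter dimension of all these classes.

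## 1 Introduction

Many algorithms for domination and clustering repeat one step: they propose a center that serves all clients seen so far, and then look for a client that it fails to serve. The number of rounds is governed by the length of the orders that distances can express in the input graph. The following objects make this precise.

**Definition 1.** Distinct vertices $a_1,\dots,a_\ell,b_1,\dots,b_\ell$ of a graph form

- a **distance-$d$ half graph** of order $\ell$ if $\operatorname{dist}(b_i,a_j)\le d$ holds exactly when $i<j$;
- a **distance-$d$ semi-ladder** of order $\ell$ if $\operatorname{dist}(b_i,a_j)\le d$ for all $i<j$, and $\operatorname{dist}(b_i,a_i)>d$ for all $i$.

Every half graph is a semi-ladder. In a nowhere dense class, both have order bounded by a function of $d$ [2, 9], and this function controls the running time of the domination algorithm of Fabiański et al. [9].

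Sokołowski [13] studied how fast this function grows. His main theorem is an upper bound of $d^{O(d)}$ for planar graphs. He also constructed planar half graphs of order $2^{\lceil d/2\rceil}$, and listed the gap as his first open problem. For $K_h$-minor-free graphs, and hence for treewidth $h-2$, he proved the upper bound $d^{O(d^{h-1})}$. For treewidth $2k+1$ he gave the lower bound $2^{\Omega(d^{k-1})}$.

Abbasi et al. [1] later introduced a metric counterpart, and showed that bounding it gives approximation schemes for many clustering problems.

**Definition 2.** In a graph with positive edge lengths, pairs $(a_i,b_i)_{i=1}^{\ell}$ form an **$\varepsilon$-semi-ladder** if for some $r>0$ we have $\operatorname{dist}(b_i,a_j)\le r$ for all $i<j$, and $\operatorname{dist}(b_i,a_i)>(1+\varepsilon)r$ for all $i$. The **$\varepsilon$-scatter dimension** of a class is the largest order of an $\varepsilon$-semi-ladder in an edge-weighted graph from the class.

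Bourneuf and Pilipczuk [3] bounded this dimension by $2^{(h/\varepsilon)^{O(h)}}$ for $K_h$-minor-free graphs, and proved the lower bound $2^{\Omega(\varepsilon^{-k})}$ for treewidth $2k+2$. Kluk et al. [11] recently showed that co-matchings, which are special semi-ladders, have polynomial order in planar metrics. For general $\varepsilon$-semi-ladders in planar metrics, the known bounds were $2^{\Omega(1/\varepsilon)}$ and $2^{\mathrm{poly}(1/\varepsilon)}$.

**Our results.** We close these gaps. The first theorem answers Sokołowski's question.

**Theorem 1.** *In planar graphs, the maximum orders of distance-$d$ half graphs and of distance-$d$ semi-ladders are both $2^{\Theta(d)}$. The same holds for graphs of any fixed Euler genus.*

For $s\ge1$ and $d\ge2$, with logarithms to base 2, let

$$\lambda_s(d)=\begin{cases}d^{(s-1)/2}&\text{if } s \text{ is odd},\\ d^{(s-2)/2}\log d&\text{if } s \text{ is even}.\end{cases}$$

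Thus $\lambda_1=1$, $\lambda_2=\log d$ and $\lambda_{s+2}=d\lambda_s$.

**Theorem 2.** *Fix $s\ge2$. The maximum orders of distance-$d$ half graphs and of distance-$d$ semi-ladders are both $2^{\Theta(\lambda_s(d))}$ in each of the following classes:*

1. *graphs of treewidth at most $s$;*
2. *$K_{s+2}$-minor-free graphs;*
3. *$K_{s,t}$-minor-free graphs, where $t\ge s\ge3$ and $t$ is fixed.*

**Theorem 3.** *For $0<\varepsilon\le1/2$, the $\varepsilon$-scatter dimension is $2^{\Theta(1/\varepsilon)}$ for the classes in Theorem 1, and $2^{\Theta(\lambda_s(1/\varepsilon))}$ for the classes in Theorem 2.*

| Class of graphs | Upper bound from [13] | This work |
|---|---|---|
| Planar | $d^{O(d)}$ | $2^{\Theta(d)}$ |
| Fixed Euler genus | $2^{\mathrm{poly}(d)}$ | $2^{\Theta(d)}$ |
| Treewidth $\le2$ | $d^{O(d^3)}$ | $d^{\Theta(1)}$ |
| Treewidth $\le2k+1$; $K_{2k+3}$-minor-free | $d^{O(d^{2k+2})}$ | $2^{\Theta(d^k)}$ |
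| Treewidth $\le2k+2$; $K_{2k+4}$-minor-free | $d^{O(d^{2k+3})}$ | $d^{\Theta(d^k)}$ |

*Figure 1. Maximum orders of distance-$d$ semi-ladders, for fixed $k\ge1$.*

Section 3 gives the lower bounds. It uses the product construction of [13], started from more economical base cases.

Section 4 collects two tools on balls in minor-free graphs. Both are variants of known results [4, 10].

Section 5 proves the planar upper bound. We take two ideas from the cages of [13]: organizing a semi-ladder around two shortest-path trees, and using distance profiles to keep $a_i$ near $b_i$. In [13] both trees lead to the vertices $a_i$. Here the second tree leads to the vertices $b_i$, and we choose the two roots together by an extremal rule. This lets us split off two connected sets adjacent to all that remains, while the order drops from $m^{O(d)}$ to $m$. A constant $m$ then forces a $K_{3,3}$ minor. No embedding is used.

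Section 6 iterates this step and supplies the base cases needed for the other classes.

## 2 Preliminaries

**Distances.** Graphs are finite and simple. The length of a path $W$ is $\operatorname{len}(W)$, and $N^r[v]$ is the ball of radius $r\ge0$ around $v$. We identify paths with their vertex sets when convenient. Vertices in different components are at infinite distance. If finite distances are required in Theorem 3, the components can be joined by very long bridges.

**Minors.** A **model** of $H$ in $G$ is a family of disjoint nonempty connected vertex sets, one for each vertex of $H$, such that adjacent vertices of $H$ receive adjacent sets. These sets are the **branch sets**. We use the following standard facts.

- Graphs of treewidth at most $s$ have no $K_{s+2}$ minor. Graphs of Euler genus $g$ have no $K_{3,2g+3}$ minor.
- If $H$ has minimum degree at least 3, then subdividing edges preserves $H$-minor-freeness.
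- If $H$ is 3-connected, then gluing two $H$-minor-free graphs along an edge gives an $H$-minor-free graph.
- For each $h$ there is an integer $\delta\ge1$ such that every $n$-vertex $K_h$-minor-free graph has at most $\delta n$ edges [12].
- A graph with $n$ vertices and at most $\alpha n$ edges has an independent set of size at least $n/(2\alpha+1)$ (Turán's theorem).

**Fine graphs.** A weighted graph is **fine** if all edges have length $1/M$ for the same positive integer $M$. In a fine graph, for integers $x,y\ge0$, the balls $N^x[u]$ and $N^y[v]$ meet if and only if $\operatorname{dist}(u,v)\le x+y$.

The **net** of a path $W$ consists of its vertices at integer distance, along $W$, from its first vertex. It has at most $\operatorname{len}(W)+1$ elements, and every vertex of $W$ is within distance 1 of it.

**Strong semi-ladders.** Let $D\ge2$ be an integer. Pairs $(a_i,b_i)_{i=1}^\ell$ in a fine graph form a **strong semi-ladder** if

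$$\operatorname{dist}(b_i,a_j)\le D\ \text{ for } i<j,\qquad \operatorname{dist}(b_i,a_i)>D+6\ \text{ for all } i.$$

It always comes with a fixed shortest path $R_{ij}$ from $b_i$ to $a_j$ for each $i<j$.

A distance-$d$ semi-ladder is an $\varepsilon$-semi-ladder whenever $\varepsilon<1/d$. So the next lemma reduces all our upper bounds to strong semi-ladders.

**Lemma 4.** *If a weighted graph $G$ has an $\varepsilon$-semi-ladder of order $\ell$, then some subdivision of $G$, suitably weighted, is a fine graph with a strong semi-ladder of order $\ell$ for $D=\lceil7/\varepsilon\rceil+1$.*

*Proof.* Scale the lengths so that $r=D-1$. Then $(1+\varepsilon)r\ge D+6$. Round each length up to a multiple of $1/M$, where $M=|V(G)|$. No distance decreases, and each path grows by less than 1. Finally, subdivide the edges into pieces of length $1/M$. ∎

**Lemma 5.** *In a strong semi-ladder, every $v\in R_{ij}$ satisfies*

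$$\operatorname{dist}(v,a_i)>\operatorname{dist}(v,a_j)+6\quad\text{and}\quad \operatorname{dist}(v,b_j)>\operatorname{dist}(v,b_i)+6.$$

*Proof.* We have $\operatorname{dist}(b_i,v)+\operatorname{dist}(v,a_j)\le D$, whereas $\operatorname{dist}(b_k,v)+\operatorname{dist}(v,a_k)>D+6$ for $k\in\{i,j\}$. ∎

## 3 Lower bounds on the orders of half graphs

### 3.1 Graded ladders

As in [13], we certify distances by a level function.

**Definition 3.** A **graded ladder** of height $d\ge1$ and order $\ell$ is an unweighted graph whose vertices have levels in $\{0,\dots,d\}$, such that:

- every edge joins consecutive levels;
- there are distinct vertices $a_1,\dots,a_\ell$ on level 0 and $b_1,\dots,b_\ell$ on level $d$;
- a descending path from $b_i$ to $a_j$ exists if and only if $i<j$.

Its **closure** is obtained by adding all edges $a_ib_i$.

A path of length at most $d$ from level $d$ to level 0 must be descending. Hence the vertices $a_i,b_i$ form a distance-$d$ half graph.

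Let $\mathcal L_1$ be the class of paths and $\mathcal L_2$ the class of outerplanar graphs. For $s\ge3$, let $\mathcal L_s$ consist of the $K_{s,s}$-minor-free graphs of treewidth at most $s$. For $s\ge3$ this class is closed under subgraphs and under gluing along an edge. Write $F+K_2$ for $F$ with two new vertices adjacent to each other and to all of $F$.

**Lemma 6.** *If $F\in\mathcal L_s$, then $F+K_2\in\mathcal L_{s+2}$.*

*Proof.* The treewidth of $F$ is at most $s$, and it grows by at most 2. Suppose $F+K_2$ has a model of $K_{s+2,s+2}$. Deleting two branch sets leaves a model of $K_{s,s+2}$ or $K_{s+1,s+1}$ in $F$. For $s=1$, neither is a minor of a path. For $s=2$, both contain $K_{2,3}$, which is not outerplanar. For $s\ge3$, both contain $K_{s,s}$. ∎

**Lemma 7.** *For every $d\ge1$ there is a graded ladder of height $d$ and order 2 whose closure is a path. For every $d\ge4$ there is one of height $d$ and order $d-2$ whose closure is outerplanar.*

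*Proof.* For the first, take a path of length $d$ from $b_1$ to $a_2$, and isolated vertices $a_1,b_2$.

For the second, take a path $w_0w_1\dots w_{d-2}$ with $w_k$ on level $d-1-k$. For $1\le i\le d-2$, add a new descending path from $b_i$ to $w_i$, and a new descending path from $w_{i-1}$ to $a_i$. One can descend from $b_i$ to $a_j$ exactly when $i\le j-1$. Every block of the closure is a cycle, so the closure is outerplanar. ∎

### 3.2 The product

The following operation is the procedure Combine of [13], adapted to graded ladders.

**Lemma 8.** *Let $F$ be a graded ladder of height $d$ and order $\ell$ with closure in $\mathcal L_{s+2}$. Let $H$ be one of height $d+2$ and order $\ell'$ with closure in $\mathcal L_s$. Then there is a graded ladder of height $d+2$ and order $\ell\ell'$ with closure in $\mathcal L_{s+2}$.*

*Proof.* Raise the levels of $F$ by one. For each pair $(a_i,b_i)$ of $F$, add a copy $H_i$ of $H$, with pairs $(a_{i,\alpha},b_{i,\alpha})$. Join every $a_{i,\alpha}$ to $a_i$ and every $b_{i,\alpha}$ to $b_i$.

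A descending path from $b_{i,\alpha}$ to $a_{j,\beta}$ either stays in $H_i$, or steps to $b_i$, descends in $F$ to $a_j$, and steps to $a_{j,\beta}$. So it exists exactly when $(i,\alpha)$ precedes $(j,\beta)$ lexicographically.

Let $\overline F$ and $\overline H$ be the closures. The new closure is a subgraph of the graph obtained from $\overline F$ by gluing a copy of $\overline H+K_2$ along each edge $a_ib_i$. By Lemma 6 it belongs to $\mathcal L_{s+2}$. ∎

**Corollary 9.** *The lower bounds in Theorems 1–3 hold.*

*Proof.* Put $L_1(d)=2$ and $L_2(d)=\max(2,d-2)$. For $s\ge3$, put $L_s(1)=L_s(2)=2$ and

$$L_s(d)=L_s(d-2)\,L_{s-2}(d)\qquad(d\ge3).$$

Lemmas 7 and 8 give a graded ladder of height $d$ and order $L_s(d)$ with closure in $\mathcal L_s$. For $s\ge3$ and large $d$, unrolling the recurrence produces $\Omega(d)$ factors $L_{s-2}(d')$ with $d'\ge d/2$. By induction on $s$, we get $\log L_s(d)=\Omega(\lambda_s(d))$.

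This gives the lower bounds of Theorem 2. Those of Theorem 1 follow from the planar half graphs of order $2^{\lceil d/2\rceil}$ in [13]. For Theorem 3, take $d=\lceil1/\varepsilon\rceil-1$. ∎

## 4 Balls and profiles in minor-free graphs

Throughout Sections 4–6, we fix $h\ge3$ and the corresponding $\delta$ from Section 2. The graph $G$ is fine and $K_h$-minor-free, and $D\ge2$ is an integer.

### 4.1 Intersecting balls

The **ply** of an indexed family of balls is the largest number of them containing a common vertex. The next lemma is essentially contained in the proof of [4, Theorem 4], and uses sampling in the style of Clarkson and Shor [8]. We prove the form that we need.

**Lemma 10.** *A family of $n$ balls in $G$ with ply $\tau$ has at most $4\delta\tau n$ intersecting pairs.*

*Proof.* Let the balls be $N^{r_k}[c_k]$, and assume $\tau\ge2$. In at most $\tau n$ pairs, one ball contains the center of the other. Call the remaining intersecting pairs proper, let $\mu$ be their number, and fix a witness vertex in the intersection of each.

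Choose each ball independently with probability $1/\tau$. A proper pair survives if its two balls are chosen and no other chosen ball contains its witness. This has probability at least $\tau^{-2}(1-1/\tau)^{\tau-2}\ge1/(3\tau^2)$.

Put $\varphi_k(v)=\operatorname{dist}(v,c_k)-r_k$. In each component containing a chosen center, assign every vertex $v$ to the cell of the chosen $k$ minimizing $\varphi_k(v)$, breaking ties by index. Along a shortest path towards $c_k$, the function $\varphi_k$ decreases at least as fast as any other $\varphi_{k'}$. Therefore every nonempty cell is connected.

Suppose $\{k,k'\}$ survives. At its witness, $\varphi_k$ and $\varphi_{k'}$ are nonpositive, and all other chosen functions are positive. Hence shortest paths from the witness to $c_k$ and $c_{k'}$ stay in the union of these two cells. As the pair is proper, $\varphi_k(c_k)\le0<\varphi_{k'}(c_k)$, so $c_k$ lies in cell $k$. Likewise $c_{k'}$ lies in cell $k'$. The two cells are thus adjacent.

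The surviving pairs are therefore edges of a minor of $G$ with at most one vertex per chosen ball. Taking expectations gives $\mu/(3\tau^2)\le\delta n/\tau$, so $\mu\le3\delta\tau n$. ∎

### 4.2 Rounded profiles

The **profile** of a vertex $v$ on a set $Z$ maps $z\in Z$ to $\lceil\operatorname{dist}(v,z)\rceil$ if this is at most $2D$, and to $\infty$ otherwise. We count profiles by the pendant-path argument of Joret and Rambaud [10].

**Lemma 11.** *There are at most $(3D|Z|)^h$ profiles on a nonempty set $Z\subseteq V(G)$.*

*Proof.* Attach to each $z\in Z$ a new path of length $2D$, keeping the graph fine, and mark its net. The graph remains $K_h$-minor-free, and has $n=(2D+1)|Z|$ marked vertices. The marked vertices in $N^{2D}[v]$ determine the profile of $v\in V(G)$.

The balls of a $K_h$-minor-free graph form a set system of VC-dimension at most $h-1$ [5, 7]. By the Sauer–Shelah lemma, they have at most $(n+1)^{h-1}\le(3D|Z|)^h$ traces on the marked vertices. ∎

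**Lemma 12.** *In a strong semi-ladder, suppose $i<j$ and $a_i,a_j$ have the same profile on $Z$. Then every vertex of $R_{ij}$ is at distance more than 2 from $Z$.*

*Proof.* Suppose $v\in R_{ij}$ and $z\in Z$ satisfy $\operatorname{dist}(v,z)\le2$. Then $\operatorname{dist}(z,a_j)\le D+2\le2D$, so $\operatorname{dist}(z,a_i)\le\operatorname{dist}(z,a_j)+1$. Hence $\operatorname{dist}(v,a_i)\le\operatorname{dist}(v,a_j)+5$, contrary to Lemma 5. ∎

## 5 Upper bound on the orders of semi-ladders in planar graphs

Subsection 5.1 joins each $a_i$ to $b_i$ by a private connected set, called a bar. Subsections 5.2 and 5.3 construct two disjoint shortest-path trees reaching many bars. Subsection 5.4 removes the shared parts of these trees without destroying the semi-ladder. Planarity is used only in Corollary 20.

### 5.1 Frames

**Definition 4.** For an integer $c\ge1$, a **$c$-frame** in $G$ is a strong semi-ladder together with vertex sets $X_i$, called **bars**, such that:

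- **(F1)** the bars are connected and pairwise disjoint, and $a_i,b_i\in X_i$;
- **(F2)** $R_{ij}$ avoids $X_k$ whenever $k\notin\{i,j\}$;
- **(F3)** every path of length at most $D$ meets at most $cD$ bars.

A model of $K_{s,t}$ is **rooted** if each of the $t$ branch sets of its second side contains a bar. A model of a clique is **rooted** if each of its branch sets contains a bar.

A frame remains a frame when we restrict it to a subset of indices. It also remains a frame in any subgraph containing all its graphs $G[X_i]$ and paths $R_{ij}$.

**Lemma 13.** *If $G$ has a strong semi-ladder of order $\ell\ge2(12D^3m^3)^h$, then it has a 1-frame of order $m$.*

*Proof.* A rung for $i$ is a path of length at most $3D$ from $a_i$ to $b_i$. If $g<i<j$, then $R_{gi}\cup R_{gj}\cup R_{ij}$ contains a rung for $i$.

Take a maximal family of rungs, for distinct indices, that are pairwise at distance more than 1. Let $I$ be its index set and $n=|I|\ge1$. The union $Z$ of their nets has at most $4Dn$ vertices.

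Suppose that $a_g,a_i,a_j$, with $g<i<j$, have the same profile on $Z$. By Lemma 12, there is a rung for $i$ at distance more than 2 from $Z$, and so at distance more than 1 from every chosen rung. Then $i\notin I$, and this rung can be added, a contradiction. Thus each profile occurs at most twice. Lemma 11 gives $\ell\le2(12D^2n)^h$, so $n\ge Dm^3$.

The chosen rungs satisfy (F1), and their separation gives (F3) with $c=1$. Call a triple in $I$ bad if the path $R_{ij}$ of two of its elements meets the rung of the third. There are at most $D\binom n2$ bad triples. A random $m$-subset of $I$ contains on average at most $D\binom n2(m/n)^3<1$ of them. So some $m$-subset satisfies (F2). ∎

**Lemma 14.** *Every frame of order $m\ge2\delta t^2+2$ has a rooted model of $K_{1,t}$.*

*Proof.* If a component of $G-\bigcup_iX_i$ is adjacent to $t$ bars, we are done. Assume there is no such component.

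By (F2), any two bars are adjacent, or are both adjacent to one component. Assign each pair of bars to such an edge or component. Each component receives at most $t^2$ pairs. Contract the bars. For each component that received a pair, choose one such pair and contract the component into one of its two bars. We obtain a minor with $m$ vertices and at least $\binom m2/t^2>\delta m$ edges, a contradiction. ∎

### 5.2 Anchors

In Subsections 5.2 and 5.3 we fix a $c$-frame of order $\ell\ge3$.

**Definition 5.** An **anchor** is a tuple $(p,x,q,y)$ with $p,q\in V(G)$ and $x,y\in\{0,\dots,D\}$. It **holds** an index $i$ if

$$\operatorname{dist}(p,a_i)\le x\quad\text{and}\quad\operatorname{dist}(q,b_i)\le y.$$

Its **excess** is $x+y-D$. It is **tight** if its excess is at most 1.

The **initial anchor** $(b_1,D,a_\ell,D)$ has excess $D$ and holds the indices $2,\dots,\ell-1$.

**Lemma 15.** *If an anchor of excess $e\ge2$ holds $n\ge1$ indices, then some anchor of excess $\lceil e/2\rceil$ holds at least $n/(34\delta)$ indices.*

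*Proof.* Let $u=\lfloor e/2\rfloor$, and note that $u\le e\le\min(x,y)$. Consider the $2n$ balls $N^{x-u}[a_i]$ and $N^{y-u}[b_i]$ over the held indices, and let $\tau$ be their ply. Since $x+y-2u\ge D$, the ball around $b_i$ meets the ball around $a_j$ whenever $i<j$. Lemma 10 gives $\binom n2\le8\delta\tau n$, so $n\le17\delta\tau$.

Some vertex $v$ therefore lies in at least $n/(34\delta)$ balls of the same kind. According to the kind, take $(v,x-u,q,y)$ or $(p,x,v,y-u)$. ∎

Given an anchor, we fix shortest-path trees rooted at $p$ and at $q$. For a held index $i$, let $P_i$ be the path from $p$ to $a_i$ in the first tree, and $Q_i$ the path from $q$ to $b_i$ in the second.

**Lemma 16.** *Let $i,j,k$ be indices held by a tight anchor, not necessarily distinct.*

*(a) The paths $P_i$ and $Q_j$ are disjoint.*

*(b) Let $i<j$ and $\sigma=D-\operatorname{len}(R_{ij})$. If $R_{ij}$ meets $P_k$, then $\operatorname{dist}(a_j,a_k)<2x-6-\sigma$. If $R_{ij}$ meets $Q_k$, then $\operatorname{dist}(b_i,b_k)<2y-6-\sigma$.*

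*(c) Let $i<j$. If the lengths of $P_i$ and $P_j$ differ by at most 6, then $R_{ij}$ avoids $P_i\cap P_j$. The same holds for $Q_i$ and $Q_j$.*

*Proof.* (a) Suppose $v\in P_i\cap Q_j$. Then

$$\begin{aligned}D+6&<\operatorname{dist}(a_i,b_i)\le\operatorname{dist}(a_i,v)+\operatorname{dist}(v,q)+y,\\ D+6&<\operatorname{dist}(a_j,b_j)\le x+\operatorname{dist}(p,v)+\operatorname{dist}(v,b_j).\end{aligned}$$

The right-hand sides sum to $\operatorname{len}(P_i)+\operatorname{len}(Q_j)+x+y\le2D+2$, a contradiction.

(b) Suppose $v\in R_{ij}\cap P_k$. Add the inequalities

$$\begin{aligned}D+6&<\operatorname{dist}(b_i,v)+\operatorname{dist}(v,p)+x,\\ \operatorname{dist}(a_j,a_k)&\le\operatorname{dist}(a_j,v)+\operatorname{dist}(v,a_k).\end{aligned}$$

This gives $D+6+\operatorname{dist}(a_j,a_k)<\operatorname{len}(R_{ij})+2x$. The second statement follows by exchanging $a$ with $b$ and $(p,x)$ with $(q,y)$, and reversing the order of the indices.

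(c) For $v\in P_i\cap P_j$ we have $\operatorname{dist}(v,a_i)-\operatorname{dist}(v,a_j)=\operatorname{len}(P_i)-\operatorname{len}(P_j)\le6$. Lemma 5 shows that $v\notin R_{ij}$. The argument for $Q_i\cap Q_j$ is symmetric. ∎

Two distinct held indices $i,j$ are **tangled** if $X_i$ meets $P_j\cup Q_j$, or $X_j$ meets $P_i\cup Q_i$. By (F3),

$$\text{any } n \text{ held indices contain at most } 2cDn \text{ tangled pairs.}\tag{1}$$

Let $S$ be a set of at least two pairwise untangled indices held by a tight anchor. Let $P^*$ be the set of vertices lying on at least two paths $P_i$ with $i\in S$. Define $Q^*$ likewise, and put

$$Y_i=(X_i\cup P_i\cup Q_i)\setminus(P^*\cup Q^*)\qquad(i\in S).$$

We call $P^*$ and $Q^*$ the **poles** of $S$.

**Lemma 17.** *We have $X_i\subseteq Y_i$ for all $i\in S$. The poles and the sets $Y_i$ form a rooted model of $K_{2,|S|}$.*

*Proof.* The set $P^*$ contains $p$ and is closed under taking ancestors in the tree, so it is connected. The same holds for $Q^*$. The poles are disjoint by Lemma 16(a). They avoid every $X_i$ with $i\in S$, because $S$ has no tangled pair.

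Consequently, $P_i\setminus(P^*\cup Q^*)=P_i\setminus P^*$ is a final segment of $P_i$ which contains $a_i$ and is adjacent to $P^*$. The same applies to $Q_i$. So $Y_i$ is connected and adjacent to both poles.

For $i\ne j$, untangledness and Lemma 16(a) show that $X_i\cup P_i\cup Q_i$ meets $X_j\cup P_j\cup Q_j$ only in $(P_i\cap P_j)\cup(Q_i\cap Q_j)$. This set lies in the poles, so $Y_i\cap Y_j=\emptyset$. ∎

### 5.3 Extremal anchors

Two distinct held indices $i,j$ are **compatible** if they are untangled and

$$\operatorname{dist}(a_i,a_j)>2x-2,\qquad\operatorname{dist}(b_i,b_j)>2y-2.$$

**Lemma 18.** *Let $\theta>34\delta$ and $\ell\ge cD\theta^{2D+1}+2$. There is a tight anchor whose set $J$ of held indices has size $n\ge(\ell-2)\theta^{-2D}$ and the following properties.*

*(a) For every integer $u\ge1$ and every $J'\subseteq J$, at most $4\delta\theta^{-u}n|J'|$ pairs in $J'$ satisfy $\operatorname{dist}(a_i,a_j)\le2(x-u)$. The same bound holds for the condition $\operatorname{dist}(b_i,b_j)\le2(y-u)$.*

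*(b) At most $10\delta n^2/\theta$ pairs in $J$ are incompatible.*

*Proof.* Choose an anchor maximizing $n\theta^{-x-y}$, where $n$ is the number of indices it holds. Comparison with the initial anchor gives the bound on $n$. The anchor is tight, since otherwise Lemma 15 would decrease $x+y$ while losing a factor smaller than $\theta$.

For (a), we may assume $u\le x$. For every vertex $v$, the anchor $(v,x-u,q,y)$ holds at most $\theta^{-u}n$ indices, by maximality. Hence the balls $N^{x-u}[a_i]$, $i\in J'$, have ply at most $\theta^{-u}n$. Now apply Lemma 10. The second bound is symmetric.

By (1) and by (a) with $u=1$, there are at most $2cDn+8\delta n^2/\theta$ incompatible pairs. As $cD\le n/\theta$, this proves (b). ∎

### 5.4 Removing the poles

The next lemma is the main step of all our exponential upper bounds.

**Lemma 19.** *Let $m\ge2$, and suppose that $G$ has a $c$-frame of order at least $cD(50\delta m)^{2D+1}+2$. Then there are a subgraph $G'$ and a $(c+2)$-frame of order $m$ in $G'$ such that:*

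- *each new bar contains an old bar;*
- *$G-V(G')$ contains two disjoint connected sets $P^*,Q^*$, each adjacent in $G$ to every new bar.*

*Proof.* Apply Lemma 18 with $\theta=50\delta m$. Since $n\ge\theta$, Turán's theorem gives at least

$$\frac{n}{20\delta n/\theta+1}\ge\frac{\theta}{21\delta}\ge m$$

pairwise compatible indices. Let $S$ consist of $m$ of them, and take $P^*,Q^*,Y_i$ from Lemma 17. Let $G'$ be the union of the graphs $G[Y_i]$, $i\in S$, and of the paths $R_{ij}$, $i<j$ in $S$. The new bars are the sets $Y_i$. All distances below are measured in $G$.

Fix $i<j$ in $S$. By compatibility and Lemma 16(b), the path $R_{ij}$ avoids $P_k$ for all $k\in S\setminus\{j\}$, and avoids $Q_k$ for all $k\in S\setminus\{i\}$. So it avoids both poles. With (F2), it also avoids $Y_k$ for $k\notin\{i,j\}$. Thus $G'$ is disjoint from the poles, the indices in $S$ form a strong semi-ladder in $G'$, and the new bars satisfy (F1) and (F2).

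To prove (F3), we first show that

$$\operatorname{dist}(v,p)>2\ \text{ and }\ \operatorname{dist}(v,q)>2\quad\text{for every }v\in R_{ij}.\tag{2}$$

If $\operatorname{dist}(v,p)\le2$, then $\operatorname{dist}(v,a_i)\le x+2$. Compatibility then gives $\operatorname{dist}(v,a_j)>(2x-2)-(x+2)=x-4$, which contradicts Lemma 5. The case of $q$ is symmetric.

Let $W$ be a path in $G'$ of length at most $D$ meeting at least two new bars. For each $Y_k$ that it meets, $W$ has an edge with exactly one endpoint $v_k$ in $Y_k$. This edge belongs to one of the paths $R_{ij}$, so $v_k$ satisfies (2). There are three possibilities.

- $v_k\in X_k$. This happens for at most $cD$ indices.
- $v_k\in P_k$. Then (2) gives $\operatorname{dist}(v_k,a_k)<x-2$. By compatibility, such vertices are pairwise at distance more than 2. So $W$ contains at most $D$ of them.
- $v_k\in Q_k$. In the same way, this happens for at most $D$ indices.

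Hence $W$ meets at most $(c+2)D$ new bars. ∎

**Corollary 20.** *Strong semi-ladders in fine planar graphs have order $2^{O(D)}$.*

*Proof.* Take $h=5$ and $\delta=3$. By Lemma 13, a strong semi-ladder of order $2^{CD}$, for a large absolute constant $C$, gives a 1-frame to which Lemma 19 applies with $m=56$. Lemma 14 finds a rooted model of $K_{1,3}$ in $G'$. With the two poles it forms a model of $K_{3,3}$ in $G$, which is impossible. ∎

By Lemma 4 with $\varepsilon=1/(2d)$, this proves the planar upper bound of Theorem 1.

## 6 Upper bounds in other classes of graphs

Each use of Lemma 19 adds two branch sets and multiplies the logarithm of the required order by $O(D)$. For bicliques, we need the base cases $K_{1,t}$ and $K_{2,t}$, the first of which is Lemma 14. For cliques, we need $K_4$ and $K_5$.

### 6.1 The polynomial base cases

**Lemma 21.** *For all $c,t$ there is $C=C(h,c,t)$ such that every $c$-frame of order $\ell\ge D^C$ has a rooted model of $K_{2,t}$ and a rooted model of $K_4$.*

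*Proof.* Starting from the initial anchor, apply Lemma 15 at most $\lceil\log D\rceil$ times to obtain a tight anchor. Group its indices by the pair $(\lceil\operatorname{len}(P_i)\rceil,\lceil\operatorname{len}(Q_i)\rceil)$, and keep the largest group. By (1) and Turán's theorem, this group contains a set $J$ of pairwise untangled indices with

$$|J|\ge\frac{\ell-2}{(34\delta)^{\lceil\log D\rceil}(D+1)^2(4cD+1)}.$$

The denominator is polynomial in $D$. For large $C$, we thus have $|J|\ge t+(12D(D+1))^h+3$. Lemma 17 gives a rooted model of $K_{2,t}$.

For $K_4$, take distinct $f,g\in J$. Let $Z$ be the union of the nets of $P_f,Q_f,P_g,Q_g$, so that $|Z|\le4(D+1)$. By Lemma 11, there are $i<j$ in $J\setminus\{f,g\}$ such that $a_i$ and $a_j$ have the same profile on $Z$. Apply Lemma 17 to $S=\{f,g,i,j\}$.

The path $R_{ij}$ avoids $P_f,Q_f,P_g,Q_g$ by Lemma 12, and avoids $X_f,X_g$ by (F2). It avoids $P_i\cap P_j$ and $Q_i\cap Q_j$ by Lemma 16(c). Hence it avoids $P^*,Q^*,Y_f,Y_g$.

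Let $W$ be the set of inner vertices of a minimal subpath of $R_{ij}$ from $Y_i$ to $Y_j$. Then

$$P^*\cup Y_f,\qquad Q^*\cup Y_g,\qquad Y_i\cup W,\qquad Y_j$$

form a rooted model of $K_4$. ∎

### 6.2 A rooted $K_5$

Combining Lemmas 19 and 21 would give a $K_5$ minor at order $D^{O(D)}$. To reach $2^{O(D)}$, we allow one pair of indices to be incompatible, and control this pair by Lemma 18(a). We use a simple criterion for rooted triangles, a variant of a lemma of Wood and Linusson [14].

**Lemma 22.** *Let $Y_1,Y_2,Y_3$ be disjoint connected sets in a graph. For $i<j$, let $W_{ij}$ be a path from $Y_i$ to $Y_j$ avoiding the third set. If no vertex lies on all three paths, then there is a model of $K_3$ whose branch sets contain $Y_1,Y_2,Y_3$, respectively.*

*Proof.* Shorten the paths so that their inner vertices avoid the three sets, and contract each $Y_k$ to a vertex $y_k$. The paths still have no common vertex.

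Follow $W_{13}$ from $y_3$ to its first vertex $w$ on $W_{12}$. Then $w\notin\{y_2,y_3\}$. This segment and $W_{12}$ form a tree $T$. Let $T_k$ be the component of $T-w$ containing $y_k$, with $T_1=\emptyset$ if $w=y_1$.

One of the three paths avoids $w$. It contains a subpath that joins two different sets $T_k$ and has no inner vertex in $T$. Add its inner vertices to one of these two sets, and add $w$ to the remaining third set. The three sets are now connected and pairwise adjacent. ∎

**Lemma 23.** *Every $c$-frame of order at least $cD^3(2000\delta)^{2D+1}+2$ has a rooted model of $K_5$.*

*Proof.* Apply Lemma 18 with $\theta=2000\delta$. Then $n\ge cD^3\theta$, and at most $n^2/200$ pairs are incompatible. Call an index of $J$ good if it is incompatible with at most $n/10$ others. All but at most $n/10$ indices are good.

Let $g$ be the smallest good index, and let $J_1$ be the set of good indices compatible with $g$. Then $|J_1|\ge n/2$, and all elements of $J_1$ exceed $g$. For $k\in J_1$ put

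$$u(k)=1+\left\lfloor\frac{D-\operatorname{len}(R_{gk})}{2}\right\rfloor\in\{1,\dots,D\}.$$

**Claim 23.1.** *There are an integer $u$ and untangled indices $i<j$ in $J_1$ with $u(i)=u(j)=u$ and $\operatorname{dist}(a_i,a_j)>2(x-u)$.*

*Proof of Claim.* Since $\sum_{u\ge1}1/(2u^2)<1$, some value $u$ is taken on a set $J_2\subseteq J_1$ with $|J_2|\ge n/(4u^2)$. In particular $|J_2|\ge2$. From $u\le D$ and $2000^{u-1}\ge u^2$ we get

$$2cD+4\delta\theta^{-u}n\le\frac{n}{1000u^2}+\frac{n}{500u^2}<\frac{|J_2|}{4}.$$

By (1) and Lemma 18(a), fewer than $|J_2|^2/4\le\binom{|J_2|}{2}$ pairs in $J_2$ are tangled or satisfy $\operatorname{dist}(a_i,a_j)\le2(x-u)$. Any other pair will do. ⌟

Each good index rules out at most $n/10+1$ indices. So we can choose a good index $f$ compatible with $g,i,j$, and then an index $f'$ compatible with $f,g,i,j$. In $S=\{f,f',g,i,j\}$, all pairs are untangled, and all pairs except possibly $\{i,j\}$ are compatible. Apply Lemma 17 to $S$.

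**Claim 23.2.** *Each of $R_{gi},R_{gj},R_{ij}$ avoids both poles, and avoids every $Y_k$ other than the two containing its endpoints.*

*Proof of Claim.* By (F2), only the paths $P_k,Q_k$ with $k\in S$ need attention.

Consider $R_{gi}$. If it met $P_j$, then Lemma 16(b) would give

$$\operatorname{dist}(a_i,a_j)<2x-6-2(u-1)<2(x-u),$$

contrary to Claim 23.1. By compatibility, the same lemma shows that $R_{gi}$ avoids $P_f,P_{f'},P_g$, and every $Q_k$ with $k\ne g$. So it meets only $P_i$ and $Q_g$, as required. The argument for $R_{gj}$ is the same.

By Lemma 16(b), the path $R_{ij}$ avoids $P_k$ and $Q_k$ for $k\in\{f,f',g\}$. Since $i$ and $j$ are compatible with $g$, the triangle inequality puts the lengths of $P_i,P_j$ in $(x-2,x]$, and those of $Q_i,Q_j$ in $(y-2,y]$. By Lemma 16(c), $R_{ij}$ also avoids $P_i\cap P_j$ and $Q_i\cap Q_j$. ⌟

The three paths have no common vertex. Indeed, $R_{gi}$ and $R_{gj}$ are shortest paths from $b_g$, and $u(i)=u(j)$. So every $v\in R_{gi}\cap R_{gj}$ satisfies

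$$\operatorname{dist}(v,a_i)-\operatorname{dist}(v,a_j)=\operatorname{len}(R_{gi})-\operatorname{len}(R_{gj})<2,$$

and Lemma 5 gives $v\notin R_{ij}$.

Apply Lemma 22 to $Y_g,Y_i,Y_j$ in $G-(P^*\cup Q^*\cup Y_f\cup Y_{f'})$. The three resulting branch sets, together with $P^*\cup Y_f$ and $Q^*\cup Y_{f'}$, form a rooted model of $K_5$. ∎

### 6.3 Graphs with bounded treewidth and minor-free graphs

**Theorem 24.** *For all $s,t,c\ge1$ there is $C=C(h,s,t,c)$ such that every $c$-frame of order at least $2^{C\lambda_s(D)}$ has*

*(a) a rooted model of $K_{s,t}$, and*

*(b) a rooted model of $K_{s+2}$, provided that $s\ge2$.*

*Proof.* We prove each part by induction on $s$ in steps of two, for all $c$ and $G$ at once. For (a), the cases $s=1,2$ are Lemmas 14 and 21. For (b), the cases $s=2,3$ are Lemmas 21 and 23.

Suppose the part in question holds for $s$, and let $C'$ be its constant for $(c+2)$-frames. Put $m=\lceil2^{C'\lambda_s(D)}\rceil+2$. Lemma 19 applies to every $c$-frame of order at least

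$$cD(50\delta m)^{2D+1}+2=2^{O(D\lambda_s(D))}=2^{O(\lambda_{s+2}(D))}.$$

It gives poles $P^*,Q^*$ and a $(c+2)$-frame of order $m$ in $G'$, with bars $Y_k$.

For (a), induction gives a rooted model of $K_{s,t}$ in $G'$. Adding the poles gives a model of $K_{s+2,t}$.

For (b), choose two new bars $Y_f,Y_g$. By (F2), the other $m-2$ indices form a $(c+2)$-frame in $G'-(Y_f\cup Y_g)$. By induction, this frame has a rooted model of $K_{s+2}$. Adding $P^*\cup Y_f$ and $Q^*\cup Y_g$ gives a model of $K_{s+4}$.

Both models are rooted in the original frame, because each new bar contains an old one. ∎

*Proof of Theorems 1–3.* The lower bounds are Corollary 9.

Let $H$ be $K_{s+2}$ with $s\ge2$, or $K_{s,t}$ with $t\ge s\ge3$. Consider an $\varepsilon$-semi-ladder of order $\ell$ in a weighted $H$-minor-free graph. Since $H$ has minimum degree at least 3, Lemma 4 gives a strong semi-ladder of order $\ell$ in a fine $H$-minor-free graph, with $D=O(1/\varepsilon)$. Take $h=|V(H)|$.

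By Theorem 24, this graph has no 1-frame of order $m=\lceil2^{C\lambda_s(D)}\rceil$. Lemma 13 therefore gives

$$\ell<2(12D^3m^3)^h=2^{O(\lambda_s(1/\varepsilon))}.$$

Graphs of treewidth at most $s$ exclude $K_{s+2}$, and graphs of Euler genus $g$ exclude $K_{3,2g+3}$. This proves Theorem 3. Taking $\varepsilon=1/(2d)$ proves Theorems 1 and 2. ∎

## 7 Conclusions

We have determined, up to constant factors in the exponent, the largest half graphs and semi-ladders in powers of planar graphs, graphs on a fixed surface, graphs of bounded treewidth, and graphs excluding a clique or a biclique as a minor. Raising the treewidth by two multiplies the exponent by $d$, and edge weights do not change the growth rate. Several questions remain.

- What is the base of the exponential for planar graphs? It is at least $\sqrt2$ by [13]. Our proof gives a large constant, which we have not optimized.
- How do the constants in Theorem 2 depend on $s$ and $t$? Profile bounds that are linear in $|Z|$ [6, 10] may help to sharpen Lemma 13.
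- What is the growth rate for $H$-minor-free graphs when $H$ is arbitrary? Sokołowski asked which classes have polynomial growth. Among the classes of Theorem 2, this happens exactly when $s=2$.

## References

[1] F. Abbasi, S. Banerjee, J. Byrka, P. Chalermsook, A. Gadekar, K. Khodamoradi, D. Marx, R. Sharma, J. Spoerhase. Parameterized approximation schemes for clustering with general norm objectives. FOCS 2023. arXiv:2304.03146.

[2] H. Adler, I. Adler. Interpreting nowhere dense graph classes as a classical notion of model theory. *European J. Combin.* 36, 2014.

[3] R. Bourneuf, Ma. Pilipczuk. Bounding $\varepsilon$-scatter dimension via metric sparsity. SODA 2025. arXiv:2410.10191.

[4] N. Bousquet, W. Cames van Batenburg, L. Esperet, G. Joret, W. Lochet, C. Muller, F. Pirot. Packing and covering balls in graphs excluding a minor. *Combinatorica* 41, 2021. arXiv:2001.04517.

[5] N. Bousquet, S. Thomassé. VC-dimension and Erdős–Pósa property. *Discrete Math.* 338, 2015. arXiv:1412.1793.

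[6] L. Beaudou, J. Bok, F. Foucaud, D. A. Quiroz, J.-F. Raymond. Profile and neighbourhood complexity of graphs excluding a minor and tree-structured graphs. arXiv:2501.08895, 2025.

[7] V. Chepoi, B. Estellon, Y. Vaxès. Covering planar graphs with a fixed number of balls. *Discrete Comput. Geom.* 37, 2007.

[8] K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4, 1989.

[9] G. Fabiański, Mi. Pilipczuk, S. Siebertz, S. Toruńczyk. Progressive algorithms for domination and independence. STACS 2019. arXiv:1811.06799.

[10] G. Joret, C. Rambaud. Neighborhood complexity of planar graphs. *Combinatorica* 44, 2024. arXiv:2302.12633.

[11] K. Kluk, H. Le, W. Nadara, Ma. Pilipczuk, H. Tierno, Vinayak. A polynomial coreset for furthest neighbor in planar metrics. arXiv:2603.28100, 2026.

[12] W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174, 1967.

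[13] M. Sokołowski. Bounds on half graph orders in powers of sparse graphs. *Electron. J. Combin.* 30(2), P2.3, 2023. arXiv:2103.06218.

[14] D. R. Wood, S. Linusson. Thomassen's choosability argument revisited. *SIAM J. Discrete Math.* 24, 2010.
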